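# Bright Solitons of Tilted Dipolar Condensates Beyond the One-Dimensional Threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyse bright solitons of a dipolar Bose–Einstein condensate in a waveguide using the full three-dimensional Gross–Pitaevskii equation, with tilted dipoles and no variational ansatz. We prove that, at bounded atom number, all wide stable solitons lie on one branch, and we locate its stability boundary where the effective one-dimensional coupling is weak. If the dipolar tail is attractive, stable solitons survive at *repulsive* coupling, above a minimum atom number. If the tail is repulsive, they lose stability at a maximum atom number that stays finite as the attraction is switched off. Both thresholds are given by one explicit asymptotic formula.

## I. Introduction

A bright soliton holds together because attraction offsets dispersion. Atomic condensates in waveguides realize this balance with tunable interactions [1]. In dipolar condensates [2] the direction of polarization is a further control, since it changes both the strength and the shape of the interaction.

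Edmonds, Bland, Doran and Parker [3] mapped out dipolar bright solitons in a quasi-one-dimensional model and assessed their three-dimensional (3D) stability with a Gaussian ansatz. Their stability analysis is limited to axial polarization, and they left open the tilted case, which breaks cylindrical symmetry. Recent work on axial solitons includes quantum fluctuations, by variational and numerical methods [4]. Variable-width models describe the transverse deformation caused by a tilt, known as magnetostriction [5].

On the rigorous side, dimensional reduction has been studied for dipolar gases [6]. For contact interactions, stable 3D waveguide solitons are known to exist [7] and to be unique near the one-dimensional limit [8]. Those uniqueness results describe the regime in which the leading nonlinearity of the reduced equation dominates.

Here we treat the 3D dipolar problem, including the borderline where the one-dimensional coupling $\gamma$ changes sign. For dipoles at an angle $\alpha$ to the axis, we show that the stability boundary of wide solitons meets this borderline at the atom number

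$$N_*\simeq\frac{1.907\,l_\perp}{|a_{\rm dd}|\sin^2\alpha},$$

where $l_\perp$ is the oscillator length and $a_{\rm dd}$ the dipolar length. The boundary leaves this point as $\sqrt{|\gamma|\ln(1/|\gamma|)}$, on a side that switches at the magic angle. For ordinary dipoles tilted by less than that angle, it enters a region where neither the quasi-one-dimensional model nor an axisymmetric ansatz has solitons.

Several ingredients have precedents. Transverse excitations are known to produce a quintic attraction in non-dipolar gases [9]. The cubic–quintic soliton is classical [10], as is the arrest of collapse by nonlocality [11]. Eychenne and Rougerie [12] found that a logarithmic dipolar term decides a borderline case of the reduced two-dimensional model.

Section II sets up the model. Section III constructs the solitons and computes their action. Section IV establishes their stability and uniqueness and derives the stability diagram. Section V concludes.

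## II. Theoretical Model

Consider a circular harmonic waveguide of frequency $\omega_\perp$ along $z$, with dipoles along $\mathbf e=(\sin\alpha,0,\cos\alpha)$. We measure lengths in $l_\perp$, and energies in $\hbar\omega_\perp/2$ from the transverse zero-point energy. The Gross–Pitaevskii equation is

$$i\partial_t\Psi=\big(-\partial_z^2+H+w[|\Psi|^2]\big)\Psi,\qquad H=-\nabla_\perp^2+r_\perp^2-2,\tag{1}$$

where $w$ multiplies the Fourier transform by

$$\tilde w(\mathbf k)=8\pi\Big[a_s+a_{\rm dd}\Big(3\frac{(\mathbf e\cdot\mathbf k)^2}{|\mathbf k|^2}-1\Big)\Big].$$

The scattering length $a_s$ and $a_{\rm dd}=\varepsilon_{\rm dd}a_s$ may have either sign. We write $\langle F,G\rangle=\int FG$, with a subscript $\perp$ for integration over $\mathbf r_\perp$ alone. The atom number and energy are

$$N=\int|\Psi|^2,\qquad E=K+\tfrac12\langle|\Psi|^2,w[|\Psi|^2]\rangle,\qquad K=\int|\nabla\Psi|^2+(r_\perp^2-2)|\Psi|^2 .$$

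Let $X$ be the space with norm $(K+N)^{1/2}$. The trap is quadratic and the nonlinearity is locally Lipschitz from $L^4$ to $L^{4/3}$. Hence Eq. (1) is locally well posed in $X$ and conserves $N$ and $E$ [13].

A *soliton* is a nonzero $u\ge0$ in $X$ that solves

$$(\kappa^2-\partial_z^2+H)u+w[u^2]u=0\tag{2}$$

for some real $\kappa^2$. It is *stable* if it is a local minimum of $E$ among complex states with the same $N$. This is the criterion of Ref. [3], applied to all of $X$. It is *$\epsilon$-wide* if $K\le\epsilon N$.

The second variations in the imaginary and real directions are

$$Q_-(h)=K(h)+\kappa^2\|h\|_2^2+\langle h^2,w[u^2]\rangle,\qquad Q_+(h)=Q_-(h)+2\langle uh,w[uh]\rangle .$$

Stability requires $Q_-\ge0$, and $Q_+\ge0$ on $u^\perp$. Testing $Q_-$ on functions spread along the axis shows that $\kappa^2\ge0$.

The average of $\tilde w$ over rotations about the axis is $2\pi(\gamma+bk_z^2/|\mathbf k|^2)$, with

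$$\gamma=4(a_s-a_{\rm dd}P_2),\qquad b=12a_{\rm dd}P_2,\qquad P_2=\tfrac12(3\cos^2\alpha-1).\tag{3}$$

The dipolar tail along the axis is attractive when $b>0$. Let $\chi=\pi^{-1/2}e^{-r_\perp^2/2}$ be the ground state of $H$, and put $\rho=\chi^2$. Projection onto $\chi$ gives the quasi-one-dimensional interaction of Ref. [3],

$$\tilde w_{\rm 1D}(k)=\gamma+\tfrac b2k^2e^{k^2/2}E_1(k^2/2).\tag{4}$$

If $\gamma\ge0$ and $b>0$, Eq. (4) is repulsive at every nonzero wavenumber. Moreover, stretching any real axisymmetric state along $z$ then lowers its 3D energy. Neither description admits a soliton.

Both descriptions miss the anisotropy of $w_0$, the operator whose symbol is $\tilde w$ at $k_z=0$:

$$\tilde w_0=2\pi\gamma+B\cos2\varphi,\qquad B=12\pi a_{\rm dd}\sin^2\alpha .$$

Here $\varphi$ is the azimuth of $\mathbf k_\perp$. With $\Pi$ the projector orthogonal to $\chi$, define

$$f=\Pi(\chi\,w_0[\rho]),\qquad \xi=H^{-1}f,\qquad q=\langle f,\xi\rangle_\perp .$$

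To evaluate $q$, write $H^{-1}\Pi=\int_0^\infty e^{-tH}\Pi\,dt$ and use Mehler's formula with $s=e^{-2t}$:

$$\langle\chi e^{-i\mathbf k\cdot\mathbf r},e^{-tH}\Pi\chi e^{i\mathbf k'\cdot\mathbf r}\rangle_\perp=e^{-(k^2+k'^2)/4}\big(e^{s\mathbf k\cdot\mathbf k'/2}-1\big).$$

The angular integrals give the Bessel functions $I_0$ and $I_2$. Integrating their series term by term yields

$$q=\int_0^1\frac{ds}{2s}\sum_{n\ge1}\Big(\frac s2\Big)^{2n}\Big[\gamma^2+\frac{B^2}{8\pi^2}\frac n{n+1}\Big]
=\frac{\gamma^2}4\ln\frac43+\frac92\Big(4\ln\frac43-1\Big)a_{\rm dd}^2\sin^4\alpha.\tag{5}$$

The first term reproduces Ref. [9]. The second is due to magnetostriction and survives at $\gamma=0$.

From now on $(a_s,a_{\rm dd},\alpha)$ ranges over a compact set on which $q>0$. All constants are uniform on that set.

## III. Dipolar Bright Solitons

### A. The fundamental branch

The leading axial profile will solve $-\phi''+\kappa^2\phi+\gamma\phi^3-3q\phi^5=0$. Its solution is $\phi=A^{1/2}\psi_\theta(\kappa z)$, where

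$$\theta=\frac\pi2+\arctan\frac{\gamma}{4\kappa\sqrt q},\qquad A=\frac{\kappa\sin\theta}{\sqrt q},\qquad \psi_\theta=(\cos\theta+\cosh2z)^{-1/2}.\tag{6}$$

We have $\int\phi^2=\theta/\sqrt q$, $\gamma A=-4\kappa^2\cos\theta$ and $\kappa\,\partial_\kappa\theta=\sin\theta\cos\theta$. The linearized operators are

$$L^-_\theta=1-\partial_z^2-4\cos\theta\,\psi_\theta^2-3\sin^2\theta\,\psi_\theta^4,\qquad L^+_\theta=1-\partial_z^2-12\cos\theta\,\psi_\theta^2-15\sin^2\theta\,\psi_\theta^4 .$$

By Sturm's theorem, $L_\theta^-\ge0$ with kernel $\psi_\theta$, while $L_\theta^+$ has one negative eigenvalue and kernel $\psi_\theta'$. The spectral gaps are uniform for $0\le\theta\le3\pi/4$.

Put $\ell=\ln(1/\kappa)$. Let $\Sigma$ be the form domain of $H$, let $Y=H^1(\mathbb R;\Sigma)$, and let $w_\kappa$ have symbol $\tilde w(\mathbf k_\perp,\kappa k)$.

**Proposition 1.** *There is $\bar\kappa>0$ such that, whenever $0<\kappa\le\bar\kappa$ and $\theta\le3\pi/4$, Eq. (2) has a real, inversion-symmetric solution $u_\kappa=A^{1/2}U(\mathbf r_\perp,\kappa z)$ with*

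$$U=\psi\chi+A\eta,\quad\Pi\eta=\eta,\quad\|\psi-\psi_\theta\|_{H^2}=O(A\ell),\quad\|\eta+\psi_\theta^3\xi\|_Y=O(\kappa\ell).\tag{7}$$

*The function $U$ extends holomorphically, with the same bounds, to a complex disc of radius $c\kappa$ about each such $\kappa$, where $c>0$ is fixed.*

*Proof.* For small $c$, the angle $\theta$ changes by $O(c)$ on the disc and $|A|$ changes by a bounded factor. The symbol $\tilde w_\kappa$ is holomorphic and uniformly bounded there.

The difference $\tilde w_\kappa-\tilde w_0$ is $O(\min\{1,|\kappa k|/k_\perp\})$. Its part that is even in $\mathbf k_\perp$ is $O(\min\{1,|\kappa k|^2/k_\perp^2\})$. For $g\in L^1\cap L^\infty$,

$$\int\min\{1,|\kappa k|^2/k_\perp^2\}\,|g|\,d^2k_\perp\le C_g\kappa^2\ell(1+k^2).\tag{8}$$

In particular,

$$|\tilde w_{\rm 1D}(\kappa k)-\gamma|\le C\kappa^2\ell(1+k^2),\qquad\|(\tilde w_\kappa-\tilde w_0)\tilde\rho\|_{L^2(d^2k_\perp)}\le C\kappa\ell\sqrt{1+k^2}.\tag{9}$$

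Since $\Sigma\subset L^4(\mathbb R^2)$ and $H^1(\mathbb R)$ is an algebra, $T(U)=w_\kappa[U^2]U$ is a uniformly bounded cubic map from $Y$ to $H^1(\mathbb R;\Sigma^*)$. The resolvent $R=[H+\kappa^2(1-\partial_z^2)]^{-1}\Pi$ maps this space back to $Y$ with uniformly bounded norm. Equation (2) is equivalent to

$$\eta=-RT(U),\qquad(1-\partial_z^2)\psi+\frac A{\kappa^2}\langle\chi,T(U)\rangle_\perp=0.\tag{10}$$

We work with inversion-symmetric $U$, so that $\psi$ is even. For $\psi$ in a bounded subset of $H^2$, the first equation is a contraction with constant $O(A)$. Its solution is holomorphic in $(\psi,\kappa)$.

By Eq. (9), $\Pi T(\psi\chi)=\psi^3f+O(\kappa\ell)$. Also $R(\psi^3f)-\psi^3\xi=-\kappa^2R(1-\partial_z^2)\psi^3\xi=O(\kappa)$ in $Y$. Therefore $\eta=-\psi^3\xi+O(\kappa\ell)$.

Using Eq. (9) again, we find in $L^2(\mathbb R)$

$$\langle\chi,T(U)\rangle_\perp=\gamma\psi^3+3A\psi^2\langle f,\eta\rangle_\perp+O(\kappa^2\ell+A\kappa\ell+A^2).$$

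Since $A=O(\kappa)$, the second equation in (10) becomes

$$(1-\partial_z^2)\psi-4\cos\theta\,\psi^3-3\sin^2\theta\,\psi^5=G(\psi),\qquad\|G\|_{L^2}=O(A\ell).$$

The map $G$ is holomorphic on a ball of $H^2$, so its Lipschitz constant on a smaller ball is also $O(A\ell)$. On even functions, $L_\theta^+:H^2\to L^2$ has a uniformly bounded inverse, including for slightly complex $\theta$. A second contraction gives Eq. (7). ∎

### B. The action

Let $d(\kappa)=\frac12(E+\kappa^2N)$ be the action of $u_\kappa$. Let $d_0$ be the action of $\phi$ in the cubic–quintic model, so that $d_0'=\kappa\theta/\sqrt q$.

**Proposition 2.** *On the discs of Proposition 1, $d=d_0+D+O(\kappa A^3\ell^2)$, where*

$$D=\frac{\pi\kappa}{8q}\int_{\mathbb R}\big[\tilde w_{\rm 1D}(\kappa t)-\gamma\big]\frac{\sinh^2(\theta t/2)}{\sinh^2(\pi t/2)}\,dt=O(\kappa A^2\ell).\tag{11}$$

*Proof.* We have $d=A\kappa\,S(U)$, where $U$ is a critical point of

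$$S(U)=\tfrac12\langle U,(1-\partial_z^2+\kappa^{-2}H)U\rangle+\frac A{4\kappa^2}\langle U^2,w_\kappa[U^2]\rangle .$$

Put $U_0=\psi_\theta\chi-A\psi_\theta^3\xi$. Along the segment from $U$ to $U_0$, the second derivative of $S$ in a direction $\delta\psi\,\chi+A\,\delta\eta$ is bounded by

$$C\|\delta\psi\|_{H^1}^2+C(A/\kappa)^2\|\delta\eta\|_Y^2 .$$

Indeed, the quartic terms with all four factors along $\chi$ carry the coefficient $O\big(A\kappa^{-2}(|\gamma|+\kappa^2\ell)\big)=O(1)$. Every other quartic term carries $O(A^2/\kappa^2)$. Equation (7) therefore gives $S(U)=S(U_0)+O(A^2\ell^2)$.

The density $U_0^2$ is even in $\mathbf r_\perp$, so only the even part of $\tilde w_\kappa-\tilde w_0$ contributes to $S(U_0)$. The profiles $\rho$, $\chi\xi$ and $\xi^2$ lie in $L^1\cap L^2$. By Eq. (8),

$$\langle U_0^2,w_\kappa[U_0^2]\rangle=\langle\psi_\theta^2,w_{\rm 1D}[\psi_\theta^2]\rangle-4Aq\!\int\!\psi_\theta^6+A^2r\!\int\!\psi_\theta^8+O(A^3+A\kappa^2\ell).$$

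Here $w_{\rm 1D}$ has symbol $\tilde w_{\rm 1D}(\kappa k)$, and $r=4\langle\chi\xi,w_0[\chi\xi]\rangle_\perp+2\langle\xi^2,w_0[\rho]\rangle_\perp$.

The number $r$ is a homogeneous cubic in $(\gamma,B)$. A rotation by $\pi/2$ about the axis reverses $B$ without changing $r$. Thus $r=O(\gamma)$, and its contribution to $S$ is $O(A^2)$.

The quadratic part of $S(U_0)$ is $\frac12\|\psi_\theta\|_{H^1}^2+\frac12\sin^2\theta\int\psi_\theta^6+O(A^2)$. Collecting terms gives $d_0+D$, because the Fourier transform of $\psi_\theta^2$ is $\pi\sinh(\theta t/2)/[\sin\theta\sinh(\pi t/2)]$. ∎

Near the borderline, $D$ can be evaluated. Suppose that $|\cos\theta|\le C\kappa\ell$. The ratio in Eq. (11) is then $[4\cosh^2(\pi t/4)]^{-1}$, up to an exponentially decaying error of size $\kappa\ell$. With $\gamma_E$ denoting Euler's constant,

$$\tilde w_{\rm 1D}(k)-\gamma=bk^2\big[\ln(\sqrt2/|k|)-\gamma_E/2\big]+O\big(k^4(1+|\ln|k||)\big).$$

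We use $\int_0^\infty x^s\,{\rm sech}^2x\,dx=2^{1-s}(1-2^{1-s})\Gamma(s+1)\zeta(s)$ and its $s$-derivative at $s=2$. The result is

$$D=\frac{b\kappa^3}{3q}\Big(\ln\frac{\kappa_0}\kappa+\frac13\Big)+O(\kappa^4\ell^2),\qquad
\kappa_0=\frac{\pi}{2\sqrt2}\exp\Big[\frac{\gamma_E}2-\frac{11}6-\frac{\zeta'(2)}{\zeta(2)}\Big]\simeq0.419.\tag{12}$$

## IV. 3D Stability

### A. The second variation

Stability involves perturbations with no more regularity than finite energy. For small real $\lambda>0$, write $V=\sigma(z)\chi+\lambda\tau$ with $\Pi\tau=\tau$, and define

$$\|V\|_\lambda^2=\|\sigma\|_{H^1}^2+\langle\tau,[H+\lambda^2(1-\partial_z^2)]\tau\rangle .$$

For four such functions of bounded norm,

$$\lambda^{-1}\langle V_1V_2,w_\lambda[V_3V_4]\rangle=\frac\gamma\lambda\int\sigma_1\sigma_2\sigma_3\sigma_4+\sum_{i=1}^4\Big\langle\tau_i,f\prod_{j\ne i}\sigma_j\Big\rangle+O(\lambda^{1/2}).\tag{13}$$

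To prove this, expand

$$V_1V_2=\sigma_1\sigma_2\rho+\lambda\chi(\sigma_1\tau_2+\sigma_2\tau_1)+\lambda^2\tau_1\tau_2 .$$

The three terms have $L^2$ norms $O(1)$, $O(\lambda)$ and $O(\lambda^{3/2})$. The last bound follows from

$$\|\tau\|_4^4\le C\|\tau\|_2\|\nabla_\perp\tau\|_2^2\|\partial_z\tau\|_2\le C/\lambda .$$

Only pairings with at most one factor $\tau_i$ exceed $O(\lambda^{3/2})$. In these, Eq. (9) replaces $w_\lambda$ by $w_0$ with error $O(\lambda^2\ln(1/\lambda))$. This proves Eq. (13).

**Proposition 3.** *For small $\bar\kappa$, the solution $u_\kappa$ is nonnegative and smooth in $\kappa$, and $d'=\kappa N$. If $N'(\kappa)>0$, it is stable. It is then also orbitally stable: solutions that start close to it in $X$ remain close to its translates and phase rotations for all time. If $N'(\kappa)<0$, it is not stable.*

*Proof.* Take $\lambda=\kappa$, $\nu=A/\kappa$ and $h=\sigma\chi+\kappa\tau$. Let $j=1$ for $Q_-$ and $j=3$ for $Q_+$. After rescaling, Eqs. (7) and (13) give, as $\kappa\to0$,

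$$Q_\pm(h)=\|h\|_\kappa^2-j\!\int\!\big(4\cos\theta\,\psi_\theta^2+2\sin^2\theta\,\psi_\theta^4\big)\sigma^2+2j\nu\langle\tau,\sigma\psi_\theta^2f\rangle+o(1)\|h\|_\kappa^2 .$$

The substitution $\hat\tau=\tau+j\nu\sigma\psi_\theta^2\xi$ is uniformly bounded and has a uniformly bounded inverse. It completes the square:

$$Q_\pm(h)=\langle\sigma,L_\theta^\pm\sigma\rangle+\langle\hat\tau,[H+\kappa^2(1-\partial_z^2)]\hat\tau\rangle+o(1)\|h\|_\kappa^2.\tag{14}$$

By the min–max principle, $Q_+$ has one negative eigenvalue and one eigenvalue near zero, and the rest of its spectrum is uniformly positive. The small eigenvalue is exactly zero, because $\partial_zu_\kappa$ is a zero mode.

Similarly, $Q_-\ge0$ with kernel spanned by $u_\kappa$. Since $Q_-(|u_\kappa|)\le Q_-(u_\kappa)$, the function $u_\kappa$ has one sign.

The form $Q_+$ is nondegenerate on inversion-symmetric functions, and $\kappa\mapsto u_\kappa$ is continuous in $X$. The implicit function theorem makes this map smooth, and $d'=\kappa N$ follows.

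Differentiating Eq. (2) gives $Q_+(\partial_\kappa u,h)=-2\kappa\langle u,h\rangle$. Hence $u^\perp$ is the $Q_+$-orthogonal complement of $\partial_\kappa u$, and $Q_+(\partial_\kappa u)=-\kappa N'$.

If $N'<0$, the space $u^\perp$ contains a negative direction. If $N'>0$, the constrained second variation is coercive transverse to translations and phase rotations. For a well-posed flow conserving $E$ and $N$, such coercivity implies a local minimum and orbital stability [14]. ∎

Cauchy's estimates allow us to differentiate the remainders in Propositions 1 and 2. Along the whole branch,

$$N=\frac\theta{\sqrt q}+O(\kappa\ell\sin^2\theta),\qquad\kappa N'=\frac{\sin\theta}{\sqrt q}\big[\cos\theta+O(\kappa\ell)\big].\tag{15}$$

Where $|\cos\theta|\le C\kappa\ell$, Eq. (12) gives the sharper formula

$$N=N_*+\frac1q\Big[\frac\gamma{4\kappa}+b\kappa\ln\frac{\kappa_0}\kappa\Big]+O(\kappa^2\ell^2),\qquad N_*=\frac\pi{2\sqrt q}.\tag{16}$$

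Each derivative of the remainder in Eq. (16) costs one factor of $1/\kappa$.

### B. Uniqueness

**Proposition 4.** *For every $M$ there is $\epsilon>0$ such that each $\epsilon$-wide stable soliton with $N\le M$ is a translate of some $u_\kappa$.*

*Proof.* Take stable solitons $u_j$ with $N_j\le M$ and $\lambda_j^2=K(u_j)/N_j\to0$, allowing the parameters to vary. It suffices to show that a subsequence lies on the branch. Write

$$u_j=(N_j\lambda_j)^{1/2}U_j(\mathbf r_\perp,\lambda_jz),\qquad U_j=\psi_j\chi+\lambda_j\tau_j,\qquad\omega_j=\frac{\kappa_j^2}{\lambda_j^2},\qquad p_j=\frac{N_j\gamma_j}{\lambda_j}.$$

Then $\|U_j\|_2=1$ and $\|U_j\|_{\lambda_j}^2=2$. Testing the equation with $U_j$ and using Eq. (13) gives

$$-(1+\omega_j)=p_j\int\psi_j^4+4N_j\langle\tau_j,\psi_j^3f\rangle+o(1).\tag{17}$$

*Step 1: the atoms do not spread out.* The line density $n_j=\langle U_j,U_j\rangle_\perp$ obeys $n_j\le\|U_j\|_2\|\partial_zU_j\|_2\le1$. Set $\vartheta(z)=2\pi\int_{-\infty}^zn_j$. In the spirit of Hersch's test functions [15], consider $U_j\cos\vartheta$ and $U_j\sin\vartheta$. Both have bounded norm and are orthogonal to $U_j$.

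By the equation for $U_j$, their rescaled $Q_-$ values sum to $\int n_j\vartheta'^2=4\pi^2\int n_j^3$. By Eqs. (13) and (17), the remaining parts of their $Q_+$ values sum to $-2(1+\omega_j)+o(1)$. Stability therefore requires

$$1+\omega_j\le2\pi^2\int n_j^3+o(1)=2\pi^2\int\psi_j^6+o(1).$$

Thus $\omega_j$ is bounded, while $\|\psi_j\|_\infty$ and $\int\psi_j^4$ stay away from zero. Equation (17) then bounds $p_j$.

*Step 2: the limit.* After translating and passing to a subsequence, all parameters converge. Also $\psi_j\rightharpoonup\psi\ge0$ in $H^1$ with $\psi\neq0$, and $\tau_j\rightharpoonup\tau$ in $L^2(\mathbb R;\Sigma)$. Applying Eq. (13) to the weak form of Eq. (2) gives

$$\tau=-N\psi^3\xi,\qquad-\psi''+\omega\psi+p\psi^3-3qN^2\psi^5=0,\tag{18}$$

where $N=\lim N_j$ may vanish. For fixed $\sigma\in H^1$ and $h_j=\sigma\chi-3\lambda_jN\sigma\psi^2\xi$, Eq. (13) also gives

$$Q_+(h_j)\to\mathcal Q(\sigma)=\int\sigma'^2+\big(\omega+3p\psi^2-15qN^2\psi^4\big)\sigma^2 .$$

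If $\sigma\perp\psi$, then $\langle h_j,U_j\rangle\to0$, so stability implies $\mathcal Q(\sigma)\ge0$.

Choose $\sigma=z\psi'+\psi/2$, which is orthogonal to $\psi$. It lies in $H^1$, because $\psi$ decays exponentially if $\omega>0$, and $\psi^{-2}$ is a quadratic polynomial if $\omega=0$. Equation (18) gives $\mathcal Q(\sigma)=-\frac p4\int\psi^4$, so $p\le0$.

The first integral $\psi'^2=\omega\psi^2+\frac p2\psi^4-qN^2\psi^6$ now forces $\omega>0$ and $(p,N)\ne(0,0)$. Hence $\psi$ is a rescaled translate of $\psi_\theta$ with $\theta\le\pi/2$, which we centre at the origin.

*Step 3: there is only one peak.* Suppose that $\|\psi_j-\psi\|_\infty\not\to0$. Then a second nonzero solution of Eq. (18) appears as a limit around points $z_j$ with $|z_j|\to\infty$.

Each peak supplies a negative direction of $Q_+$, since $\mathcal Q(\psi)=2p\int\psi^4-12qN^2\int\psi^6<0$. The mixed term between the two directions tends to zero. So $Q_+$ is negative on a plane, and this plane meets $U_j^\perp$ nontrivially, contradicting stability.

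Therefore $\psi_j\to\psi$ in $L^\infty$, and hence in $L^4$ and $L^6$. Passing to the limit in Eq. (17) and using Eq. (18) gives

$$1+\omega=\int(\psi'^2+\omega\psi^2)+\langle\tau,H\tau\rangle .$$

The left side is the limit of $\langle U_j,(\omega-\partial_z^2+\lambda_j^{-2}H)U_j\rangle$. No norm is lost in the weak limit, so $\|U_j-\psi\chi-\lambda_j\tau\|_{\lambda_j}\to0$.

*Step 4: identification.* The ratios $\kappa_j/\lambda_j$ and $A_j/(N_j\lambda_j)=4\omega_j(p_j^2+16qN_j^2\omega_j)^{-1/2}$ have positive limits, and $\theta_j\to\theta\le\pi/2$. In the scaling of Proposition 1, the difference $h$ between $u_j$ and $u_{\kappa_j}$ thus satisfies $\|h\|_{\kappa_j}\to0$.

A small translation of $u_j$ makes the $\chi$-component of $h$ orthogonal to $\psi_{\theta_j}'$. On such functions, Eq. (14) bounds the linearized operator below, as a map into the dual space, by $c\|h\|_{\kappa_j}$. The nonlinear remainder is $O(\|h\|_{\kappa_j}^2)$ by Eq. (13). Subtracting the two equations gives $h=0$ for large $j$. ∎

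### C. The stability diagram

We can now state the main result.

**Theorem.**

**(a)** *Fix parameters with $q>0$. For all sufficiently small $N$, a stable soliton exists if and only if $\gamma<0$. It is unique up to translation and is orbitally stable.*

**(b)** *Fix $a_{\rm dd}$ and $\alpha$ with $b\sin\alpha\ne0$, and vary $a_s$. Fix $M$ larger than the value of $N_*$ at $\gamma=0$. For every sufficiently small $\epsilon$ there are $\delta,\gamma_0>0$ such that, for $|\gamma|<\gamma_0$, an $\epsilon$-wide stable soliton exists in the following ranges:*

| | $\gamma<0$ | $\gamma=0$ | $\gamma>0$ |
|---|---|---|---|
| $b>0$ | $0<N<N_*+\delta$ | $N_*<N<N_*+\delta$ | $N_c<N<N_*+\delta$ |
| $b<0$ | $0<N<N_c$ | none | none |

*It is unique up to translation among $\epsilon$-wide stable solitons, and it is orbitally stable. Leaving aside $N=N_c$, there is none below the listed range when $b>0$, and none at any other $N\le M$ when $b<0$.*

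*For $\gamma b>0$, let $\kappa_c$ be the small root of $\gamma=4b\kappa_c^2[\ln(\kappa_0/\kappa_c)-1]$. Then*

$$N_c=N_*+\frac{b\kappa_c}q\Big(2\ln\frac{\kappa_0}{\kappa_c}-1\Big)+O\Big(|\gamma|\ln\frac1{|\gamma|}\Big).\tag{19}$$

*In particular, as $\gamma\to0$,*

$$N_c-N_*\sim\frac{{\rm sgn}\,b}q\sqrt{\frac{\gamma b}2\ln\frac1{|\gamma|}}.\tag{20}$$

*Proof of (a).* We first show that a stable soliton with few atoms is wide. Let $\mathcal T=\|\nabla u\|_2^2$, $\mathcal V=\|r_\perp u\|_2^2$ and $\mathcal J=\frac12\langle u^2,w[u^2]\rangle$. Under $u\to t^{3/2}u(t\mathbf r)$ the energy becomes $t^2\mathcal T+t^{-2}\mathcal V+t^3\mathcal J-2N$.

A local minimum at $t=1$ requires $3\mathcal J=2(\mathcal V-\mathcal T)$ and $\mathcal T\le5\mathcal V$. Equation (2) gives $K+2\mathcal J=-\kappa^2N\le0$, that is, $7\mathcal V-\mathcal T\le6N$. Hence $\mathcal T\le15N$.

It follows that $K\le-2\mathcal J\le CN^{1/2}\mathcal TK^{1/2}$, so $K/N\le CN^2$. For small $N$, Proposition 4 places $u$ on the branch.

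By Eq. (15), small $N$ on the branch means small $\theta$. This is impossible for $\gamma\ge0$. For $\gamma<0$, the atom number increases strictly from zero with $\kappa$, and Proposition 3 completes the proof.

*Proof of (b).* By Propositions 3 and 4, we need only the sign of $N'$. The branch is parametrized by $(0,\bar\kappa]$ if $\gamma\le0$, and by $[\gamma/(4\sqrt q),\bar\kappa]$ if $\gamma>0$.

At a zero of $N'$, Eq. (15) gives $|\cos\theta|\le C\kappa\ell$. Equation (16) then applies and yields

$$q\kappa^2N'=-\frac\gamma4+b\kappa^2\Big(\ln\frac{\kappa_0}\kappa-1\Big)+O(\kappa^3\ell^2),\qquad(q\kappa^2N')'=2b\kappa\ell+O(\kappa).\tag{21}$$

For small $\bar\kappa$, every zero is therefore simple and is crossed in the same direction. So there is at most one.

At the lower end of the branch, $N'$ has the sign of $-\gamma$, by Eq. (15). At $\bar\kappa$ it has the sign of $b$ once $|\gamma|$ is small, by Eq. (21). A zero thus occurs exactly when $\gamma b>0$. It is a minimum of $N$ for $b>0$ and a maximum for $b<0$. If $\gamma=0$, then $N'$ has the sign of $b$ throughout and $N(0^+)=N_*$.

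By Eq. (21), the zero lies at $\kappa_c(1+o(1))$. The explicit part of Eq. (16) has its own extremum at $\kappa_c$. On $[\kappa_c/2,2\kappa_c]$ it differs from $N$ by $O(\kappa_c^2\ell^2)=O(|\gamma|\ln(1/|\gamma|))$, so the two extremal values differ by no more. This gives Eqs. (19) and (20).

Finally, Eq. (7) implies $K/N\le C\kappa^2$. The branch is therefore $\epsilon$-wide up to some fixed $\kappa_\epsilon$, which lies beyond the turning point when $|\gamma|$ is small. For $b>0$, take $\delta$ to be half the positive value of $N(\kappa_\epsilon)-N_*$ at $\gamma=0$. The table follows. ∎

At $\gamma=0$, Eq. (5) gives

$$N_*=\frac{\pi}{\sqrt{18\,(4\ln\frac43-1)}}\,\frac{l_\perp}{|a_{\rm dd}|\sin^2\alpha},\tag{22}$$

which is the value quoted in the Introduction. On the borderline $b=12a_s$, so the row of the table is selected by the sign of the scattering length.

For perpendicular polarization, the case raised in Ref. [3], the borderline is $\varepsilon_{\rm dd}=-2$. With ordinary dipoles, the branch that starts at $N=0$ merges with a saddle at $N_c$, and $N_c|a_s|/l_\perp\to0.954$ as the borderline is approached. With anti-dipoles, stable solitons continue across the borderline.

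For ordinary dipoles and $0<\alpha<54.7^\circ$, stable solitons exist at scattering lengths slightly *above* $a_{\rm dd}P_2$. Magnetostriction binds them, and the $k^2\ln(1/k)$ term of Eq. (4) prevents their contraction. For example, take $^{164}$Dy ($a_{\rm dd}\simeq131a_0$) with $l_\perp=1\,\mu$m and $\alpha=30^\circ$. The borderline then lies at $a_s\simeq82a_0$, and $N_*\simeq1100$.

## V. Conclusions

We have classified the wide stable solitons of the 3D dipolar Gross–Pitaevskii equation at bounded atom number, and determined their stability boundary near the quasi-one-dimensional borderline. The sign of the one-dimensional coupling decides existence when the atom number is small. Near $N_*$, magnetostriction and the dipolar tail move the boundary according to Eq. (19). In particular, stable solitons occur where every axisymmetric cloud has positive interaction energy.

The results are asymptotic, and we have not estimated $\gamma_0$ or $\delta$. Part (b) excludes axial polarization and the exact magic angle. It also does not rule out additional energy minima whose length is comparable to $l_\perp$. Quantum fluctuations [4,16] lie outside Eq. (1) and would need to be included for a quantitative comparison with experiment.
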